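\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\Dt}{D_{\mathrm{tan}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

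\title[Separations measurable in time]{Optimal regularity of parabolic mixed Dirichlet-conormal problems with separations measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Dirichlet-conormal problem for parabolic operators when the Dirichlet part of the boundary is merely measurable in time. If its time slices satisfy a uniform cone condition, we prove $L_p$ estimates for the tangential gradient for $2\le p<5/2$. If the separation is also $\beta$-H\"older continuous in time, where $0<\beta\le 1/2$, then the full gradient is in $L_p$ for $2\le p<2+\beta$ whenever the source term is. Neither $5/2$ nor $2+\beta$ can be increased. We also show that the problem is well posed in the energy space for every measurable Dirichlet set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper establishes $L_p$ estimates for the mixed boundary value problem
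\begin{equation}\label{main}
\begin{cases}
\cP u-\lambda u=D_ig_i+f&\text{in }\cQ,\\
\cB u=g_in_i&\text{on }\cN,\\
u=0&\text{on }\cD,
\end{cases}
\end{equation}
without any continuity in time of the boundary conditions. Here $\cQ=\bR\times\Omega$ with $\Omega\subset\bR^d$, $d\ge2$, the set $\cD\subset\p\cQ$ is measurable, and $\cN=\p\cQ\setminus\cD$. The interface between $\cD$ and $\cN$ is called the separation. The operators are
\[
\cP u=-u_t+D_i(a^{ij}D_ju),\qquad \cB u=a^{ij}D_ju\,n_i,
\]
where $n$ is the outward unit normal. The matrix $a=(a^{ij}(t,x))$ is measurable, and for some $\Lambda\in(0,1]$,
\[
a\xi\cdot\xi\ge\Lambda|\xi|^2,\qquad |a\xi|\le\Lambda^{-1}|\xi|,\qquad \xi\in\bR^d.
\]
Boundary conditions that switch abruptly or at random appear in biological models and in computation; see \cite{LMR,TDQ}.

Already for the Laplace equation in a half plane, the solution $\operatorname{Im}\sqrt z$ shows that the gradient need not be in $L_4$ near the separation. The elliptic regularity theory is developed in \cite{Sh,S1,BC,CDL1,DL1}, among many other works. See \cite{DU,KL} for recent results.

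For parabolic equations with a moving separation, the $L_2$ theory goes back at least to Baiocchi \cite{Ba}. Savar\'e \cite{S2} obtained maximal $L_2$ regularity under a one-sided bound on the speed of the separation, and Kim and Cao \cite{KC} proved existence in non-cylindrical domains. The $L_p$ theory is due to Choi, Dong, and Li \cite{CDL2}. They treat Reifenberg flat domains and coefficients with small mean oscillation. They assume that in each parabolic cylinder of radius $R$, the separation stays within a small multiple of $R$ of a time-independent Lipschitz graph in $m$ variables, and they obtain solvability for $\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}$. Mixed norms and nontangential estimates are treated in \cite{CDL3,DL2}. For a separation $\{x^2=\phi(t)\}$, the hypothesis of \cite{CDL2} says that $\phi$ is $1/2$-H\"older continuous with a small constant. Even the $L_2$ theory there assumes that $\cD$ varies continuously in time.

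In Krylov's $L_p$ theory \cite{Kr}, the coefficients need no regularity in time. It is natural to ask how much is needed of the separation. Below the H\"older exponent $1/2$, the known methods do not apply. The separation can travel much farther than $R$ in time $R^2$, so there is no stationary problem to perturb from. Moreover, $\cD$ can have arbitrarily small relative capacity in a cylinder centered on the separation, so the Poincar\'e inequality behind the reverse H\"older inequality is lost.

We answer this question, and the answer depends on the direction of differentiation. For tangential derivatives, \emph{no regularity in time is needed}. Our main result, Theorem \ref{MT}, gives their $L_p$ estimate for $2\le p<5/2$, in every dimension, as soon as each time slice of $\cD$ satisfies a uniform cone condition. Different slices may be completely unrelated. With a smaller range of $p$, the coefficients too may be merely measurable in time. The normal derivative does feel the motion: for $\beta$-H\"older motion it is in $L_p$ for $p<2+\beta$. Theorem \ref{MT2} shows that both exponents are optimal. To our knowledge, these are the first gradient estimates above $L_2$ for separations that are rougher than the parabolic scaling allows.

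We assume that $\p\Omega\in C^{1,1}$ and that $a$ is Lipschitz in $x$, so our theorem does not contain that of \cite{CDL2}. We do not settle the endpoints $p=5/2$ and $p=2+\beta$.

The proof has four steps. First, the equation in the interior controls half a time derivative of $u$, whatever the boundary conditions are. This gives the $L_2$ theory for arbitrary $\cD$. The mechanism is not new: it combines Kaplan's Hilbert transform device \cite{Ka} with the coercivity of heat potentials found by Arnold and Noon \cite{AN} and Costabel \cite{Co}.

Second, we suppose that $\cD$ is preserved by a translation $T$ along a flat boundary. Savar\'e \cite{S1,S3} tests symmetric elliptic problems with $(1-T)u$. Here that fails because of the term $u_t$. We test instead with a fractional power $(1+\kappa-T)^\theta u$, in the spirit of the one-sided factors of the Wiener--Hopf method \cite{Sh,Es}. This multiplier has argument at most $\pi\theta/2$, while the parabolic form of a caloric function has argument at most $\pi/4$. Coercivity therefore survives for $\theta<1/2$.

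Third, a general $\cD$ is locally a finite union of sets, each preserved by a cone of translations. The cones point in different directions, so no translation preserves $\cD$. We prove that the $L_2$ modulus of continuity of $Du$ is dominated by those of solutions associated with the individual pieces (Proposition \ref{union}). This is an analogue of the subadditivity of capacity.

Finally, we interpolate these $L_2$ estimates with the maximum principle, one frequency at a time. Interpolation of this kind is familiar from Jerison and Kenig \cite{JK}, but no H\"older estimate is available here.

Section \ref{S2} contains the definitions and the theorems. In Section \ref{S3} we prove the $L_2$ theory and the comparison principles. The estimates near a flat boundary occupy Section \ref{S4}. Theorems \ref{MT} and \ref{MT2} are proved in Sections \ref{S5} and \ref{S6}.

\section{Notation and main results}\label{S2}

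\subsection{Notation}
The domain $\Omega$ is either $\bR^d_+=\{x^1>0\}$ or a bounded Lipschitz domain. We put
\[
\delta(x)=\operatorname{dist}(x,\p\Omega),\qquad \cQ(r)=\{(t,x)\in\cQ:\delta(x)<r\}.
\]
The norms of $L_p(\cQ)$ and $L_2(\p\cQ)$ are written $\|\cdot\|_p$ and $\|\cdot\|_\p$. By $A\lesssim B$ we mean $A\le CB$, where $C$ depends only on the fixed parameters of the statement at hand.

Let $D_t^{1/2}$ be the Fourier multiplier with symbol $|\tau|^{1/2}$, and set
\[
[u]^2=\|Du\|_2^2+\|D_t^{1/2}u\|_2^2,\qquad \|u\|_{\cE,\lambda}^2=[u]^2+\lambda\|u\|_2^2 .
\]
The energy space $\cE$ consists of the real functions with $\|u\|_{\cE}:=\|u\|_{\cE,1}<\infty$. Its closed subspace $\cE_\cD$ consists of those whose trace vanishes almost everywhere on $\cD$. On $\cE\times\cE$ we have the bounded form
\[
B_\lambda(u,\varphi)=\langle u_t,\varphi\rangle+\int_\cQ(aDu\cdot D\varphi+\lambda u\varphi),\qquad
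\langle u_t,\varphi\rangle=\int_\bR\int_\Omega i\tau\,\hat u\,\overline{\hat\varphi}\,dx\,d\tau,
\]
where the hat is the Fourier transform in $t$.

\begin{definition}\label{def}
For $g,f\in L_2(\cQ)$, a solution of \eqref{main} is a function $u\in\cE_\cD$ such that
\[
B_\lambda(u,\varphi)=\int_\cQ(g\cdot D\varphi-f\varphi)\quad\text{for all }\varphi\in\cE_\cD .
\]
\end{definition}

The requirement $D_t^{1/2}u\in L_2$ is no restriction; see Remark \ref{half}.

\subsection{Main results}
The $L_2$ theory needs no further hypothesis.

\begin{theorem}\label{L2}
For every measurable $\cD\subset\p\cQ$, every $\lambda\ge1$, and all $g,f\in L_2(\cQ)$, the problem \eqref{main} has a unique solution. It satisfies
\[
\|u\|_{\cE,\lambda}\le C(\Lambda,\Omega)\big(\|g\|_2+\lambda^{-1/2}\|f\|_2\big).
\]
\end{theorem}

For the $L_p$ theory we use a cone condition on $\cD$. The parameter $\beta\in[0,1/2]$ measures the thickness of the cones in time.

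\begin{assumption}[$\beta$]\label{cone}
There are $\gamma,R_0\in(0,1)$ with the following property. For each $(t,x)\in\cD$ there exist a unit vector $e$ tangent to $\p\Omega$ at $x$ and a sign $\pm$ such that $(t\pm s,y)\in\cD$ whenever $y\in\p\Omega$ and
\[
|y-x|<R_0,\qquad (y-x)\cdot e\ge(1-\gamma)|y-x|,\qquad 0\le s\le\gamma|y-x|^{1/\beta}.
\]
When $\beta=0$, the last condition is replaced by $s=0$.
\end{assumption}

Thus Assumption \ref{cone} $(0)$ concerns each time slice separately. It holds if the slices are uniformly Lipschitz subsets of $\p\Omega$. For example, let $\Omega=\bR^d_+$ and $\cD=\{x^2>\phi(t,x^3,\ldots,x^d)\}$, where $\phi$ is measurable in $t$ and uniformly Lipschitz in $x$. Then Assumption \ref{cone} $(0)$ holds. Assumption \ref{cone} $(\beta)$ holds if, in addition, $\phi$ or $-\phi$ satisfies the one-sided bound $\phi(t+s,\cdot)-\phi(t,\cdot)\le Ms^\beta$ for $s\ge0$. In particular, jumps are allowed.

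\begin{assumption}\label{coef}
\begin{enumerate}[$(a)$]
\item $\Omega$ is $\bR^d_+$ or a bounded $C^{1,1}$ domain, and $|a(t,x)-a(t,y)|\le K|x-y|$.
\item The matrix $a$ is symmetric, and $|a(t,x)-a(s,x)|\le K|t-s|^{1/2}$.
\end{enumerate}
\end{assumption}

Fix a bounded Lipschitz vector field $\nu$ on $\overline\Omega$ that equals $n$ on $\p\Omega$. The tangential gradient is
\[
\Dt u=Du-(\nu\cdot Du)\nu .
\]
In $\bR^d_+$ we take $\nu$ constant, so that $\Dt u=(0,D_2u,\ldots,D_du)$.

\begin{theorem}\label{MT}
Suppose that Assumptions \ref{cone} $(\beta)$ and \ref{coef} hold. For each $p$ in the ranges below there is $\lambda_0\ge1$ such that, for $\lambda\ge\lambda_0$ and $g,f\in L_2(\cQ)\cap L_p(\cQ)$, the solution of \eqref{main} satisfies the following.
\begin{enumerate}[$(a)$]
\item If $\beta=0$ and $2\le p<5/2$, then
\[
\|u\|_p+\|\Dt u\|_p\le C\big(\|g\|_p+\|f\|_p\big).
\]
Without Assumption \ref{coef} $(b)$, the same is true for $2\le p<p_0$, where $p_0=p_0(\Lambda)>2$.
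\item If $0<\beta\le1/2$, $2\le p<2+\beta$, and $g=0$, then
\[
\|u\|_p+\|Du\|_p\le C\|f\|_p .
\]
\item If $\beta=1/2$ and $5/3<p<5/2$, then
\[
\|u\|_p+\|Du\|_p\le C\big(\|g\|_p+\|f\|_p\big).
\]
\end{enumerate}
The constant $C$ depends only on $\Omega$, $\nu$, $\Lambda$, $K$, $\beta$, $\gamma$, $R_0$, $p$, and $\lambda$.
\end{theorem}

The next theorem shows that these ranges are optimal, and that $(c)$ has no analogue for $\beta<1/2$. We write $C^0$ for the bounded continuous functions.

\begin{theorem}\label{MT2}
Let $\Omega=\bR^2_+$, $\cP=-\p_t+\Delta$, $\lambda\ge1$, and $\cD=\{(t,0,x^2):x^2>\phi(t)\}$.
\begin{enumerate}[$(a)$]
\item For each $p>5/2$ there are $\phi\in C^0(\bR)$ and $f\in C_0^\infty(\cQ)$ such that the solution with $g=0$ has $D_2u\notin L_p(\cQ)$.
\item For each $\beta\in[0,1/2]$ and $p>2+\beta$ there are $\phi\in C^\beta(\bR)$ and $f\in C_0^\infty(\cQ)$ such that the solution with $g=0$ has $D_1u\notin L_p(\cQ)$.
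\item For each $\beta\in[0,1/2)$ and $p>2$ there is $\phi\in C^\beta(\bR)$ for which no estimate $\|Du\|_p\le C\|g\|_p$ holds for the solutions with $f=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{max} $(b)$, the solution vanishes for $t<0$ if the data do. Multiplication by $e^{\lambda t}$ then gives the corresponding estimates on finite cylinders, with $\lambda=0$ and zero initial value. For instance, if $\phi$ is a Brownian path and $g=0$, then almost surely the full gradient estimate holds on finite time intervals for all $p\in[2,5/2)$.
\end{remark}

\section{Auxiliary results}\label{S3}

Since $\|D_t^{1/2}v\|_2$ is a multiple of a Gagliardo seminorm, we have $[\,|v|\,]\le[v]$. For $v\in\cE$, $k\ge0$, and bounded Lipschitz $\eta=\eta(t)$,
\begin{equation}\label{chain}
\langle v_t,v\rangle=\langle v_t,(v-k)^+\rangle=0,\qquad \langle v_t,\eta v\rangle=-\frac12\int_\cQ\eta'v^2 .
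\end{equation}
These identities are clear for the mollifications of $v$ in $t$. The mollifications converge strongly in $\cE$ and their truncations converge weakly, so the identities pass to the limit. We also use the standard trace inequality
\begin{equation}\label{trace}
\int_{\{\delta<r\}}|v|^2\,dx\le C_0\,r\,\|v\|_{L_2(\Omega)}\big(\|Dv\|_{L_2(\Omega)}+\|v\|_{L_2(\Omega)}\big),\qquad r>0 .
\end{equation}

\subsection{$L_2$ estimate}

\begin{lemma}\label{hidden}
For each $u\in\cE$ there is $\varphi\in\cE$, with zero trace on all of $\p\cQ$, such that $\|\varphi\|_{\cE,\lambda}\le C(\Omega)\|u\|_{\cE,\lambda}$ for every $\lambda\ge1$ and
\[
\langle u_t,\varphi\rangle\ge\tfrac12\|D_t^{1/2}u\|_2^2-\|Du\|_2^2-\|u\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi(\tau,x)=\min\{1,C_0|\tau|^{1/2}\delta(x)\}$ and $\hat\varphi=i(\operatorname{sgn}\tau)\chi\hat u$. Then $\varphi$ is real and has zero trace. The norm bound follows from $|D\chi|\le C_0|\tau|^{1/2}$. By \eqref{trace}, with norms in $L_2(\Omega)$,
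\[
|\tau|\int_\Omega(1-\chi)|\hat u|^2\le|\tau|^{1/2}\|\hat u\|\big(\|D\hat u\|+\|\hat u\|\big)\le\tfrac12|\tau|\|\hat u\|^2+\|D\hat u\|^2+\|\hat u\|^2 .
\]
Since $\langle u_t,\varphi\rangle=\iint|\tau|\chi|\hat u|^2$, integration in $\tau$ gives the assertion.
\end{proof}

\begin{remark}\label{half}
Suppose only that $u,Du\in L_2(\cQ)$ and $u_t=\dv G+h$ in $\cQ$ with $G,h\in L_2$. Test the transformed equation with $\hat\varphi(\tau,\cdot)$ for each fixed $\tau$. The same computation then shows that $u\in\cE$.
\end{remark}

Theorem \ref{L2} is the case $V=0$ of the next proposition.

\begin{proposition}\label{LM}
Let $\lambda\ge1$ and $0\le V\in L_\infty(\p\cQ)$. Let $L$ be a functional on $\cE_\cD$ with $|L(\varphi)|\le A\|\varphi\|_{\cE,\lambda}$. Then there is a unique $u\in\cE_\cD$ such that
\[
B_\lambda(u,\varphi)+\int_{\p\cQ}Vu\varphi=L(\varphi)\quad\text{for all }\varphi\in\cE_\cD .
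\]
Moreover, $\|u\|_{\cE,\lambda}^2+\int_{\p\cQ}Vu^2\le C(\Lambda,\Omega)A^2$.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $X=\|u\|_{\cE,\lambda}$. Testing with $u$ gives
\[
\Lambda\|Du\|_2^2+\lambda\|u\|_2^2+\int_{\p\cQ}Vu^2\le AX .
\]
Testing with the function of Lemma \ref{hidden}, which belongs to $\cE_\cD$, gives $\|D_t^{1/2}u\|_2^2\lesssim AX+(AX)^{1/2}X$. Hence $X\lesssim A$. So the operator $\cE_\cD\to\cE_\cD^*$ defined by the form is injective and has closed range. Its adjoint is injective because the form is strictly positive on the diagonal. The operator is therefore onto.
\end{proof}

\subsection{Comparison principles}

\begin{lemma}\label{max}
Let $\lambda\ge1$.
\begin{enumerate}[$(a)$]
\item Let $v\in\cE$ and $h\in L_2(\cQ)$ satisfy $B_\lambda(v,\varphi)=\int_\cQ h\varphi$ for all $\varphi\in\cE_\cD$. If $k\ge0$, $v\le k$ on $\cD$, and $h\le\lambda k$, then $v\le k$.
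\item The restriction of the solution of \eqref{main} to $\{t<t_0\}$ depends only on the restrictions of $g$, $f$, and $\cD$ to that set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, test with $(v-k)^+$. For $(b)$, let $v$ be the difference of two such solutions. Test both equations with $\eta v$, where $\eta=\min\{1,(t_0-t)^+\}$. In both cases \eqref{chain} gives the conclusion.
\end{proof}

The next lemma compares the fluxes through the Dirichlet sets as well as the solutions. A pair $(h,h_0)\in L_2(\cQ)\times L_2(\p\cQ)$ will be identified with the functional
\begin{equation}\label{L}
L(\varphi)=\int_\cQ h\varphi+\int_{\p\cQ}h_0\varphi .
\end{equation}

\begin{lemma}\label{dom}
Let $\lambda\ge1$ and $\cD=\cD_1\cup\cdots\cup\cD_N$. Let $L=(h,h_0)$ and $\tilde L=(\tilde h,\tilde h_0)$ satisfy $|h|\le\tilde h$ and $|h_0|\le\tilde h_0$. Suppose that $u\in\cE_\cD$ and $U_i\in\cE_{\cD_i}$ are such that the functionals
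\[
\mu=L-B_\lambda(u,\cdot),\qquad\mu_i=\tilde L-B_\lambda(U_i,\cdot)
\]
vanish on $\cE_\cD$ and $\cE_{\cD_i}$, respectively. Then $|u|\le U_i$, each $\mu_i$ is nonnegative on nonnegative functions, and
\[
|\mu(\varphi)|\le\sum_{i=1}^N\mu_i(|\varphi|)\quad\text{for all }\varphi\in\cE .
\]
\end{lemma}

\begin{proof}
For $k\ge1$, Proposition \ref{LM} provides $u^k,U_i^k\in\cE$ such that, for all $\varphi\in\cE$,
\[
B_\lambda(u^k,\varphi)+k\int_\cD u^k\varphi=L(\varphi),\qquad
B_\lambda(U_i^k,\varphi)+k\int_{\cD_i}U_i^k\varphi=\tilde L(\varphi).
\]
These functions are bounded in $\cE$, and $\int_\cD|u^k|^2+\int_{\cD_i}|U_i^k|^2=O(1/k)$. By uniqueness, $u^k\rightharpoonup u$ and $U_i^k\rightharpoonup U_i$ in $\cE$.

Testing with the negative part of $U_i^k$ shows that $U_i^k\ge0$. Next, test the equation for $\pm u^k-U_i^k$ with its positive part. Where that part is positive, $\pm u^k\bI_\cD-U_i^k\bI_{\cD_i}\ge0$. It follows that $|u^k|\le U_i^k$, and hence $|u^k|\bI_\cD\le\sum_iU_i^k\bI_{\cD_i}$. All the assertions now follow from
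\[
\mu(\varphi)=\lim_{k\to\infty}k\int_\cD u^k\varphi,\qquad \mu_i(\varphi)=\lim_{k\to\infty}k\int_{\cD_i}U_i^k\varphi .\qedhere
\]
\end{proof}

\section{Estimates near a flat boundary}\label{S4}

In this section $\Omega=\bR^d_+$, $x=(x^1,x')$, and $\beta\in[0,1/2]$ is fixed. A \emph{shift} is a vector $Z=(s,z)\in\bR\times\bR^{d-1}$, with $s=0$ if $\beta=0$. We write
\[
|Z|=|s|^{1/2}+|z|,\qquad T_Zu(t,x)=u(t+s,x^1,x'+z),
\]
and assume that
\begin{equation}\label{aZ}
\|T_Za-a\|_\infty\le K|Z|\quad\text{for all shifts }Z .
\end{equation}
Let $\theta\in(0,1/2)$, $\alpha=\pi\theta/2$, and $\varepsilon=\|a-I\|_\infty$. We also assume that
\begin{equation}\label{angle}
c_*:=\max\{\cos\alpha-\varepsilon,\ \Lambda-\alpha\Lambda^{-1}\}-(1+3\varepsilon)^2\sin\alpha>0 .
\end{equation}
Since $\alpha<\pi/4$, this holds for any $\theta<1/2$ when $\varepsilon$ is small in terms of $\theta$. It also holds for any $a$ when $\theta\le\theta_0(\Lambda)$. Constants may depend on a lower bound for $c_*$, but never on the scale $\ell\in(0,1]$ introduced next.

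We consider $u\in\cE_\cD$ such that
\begin{equation}\label{flat}
B_0(u,\varphi)=L(\varphi)\quad\text{for all }\varphi\in\cE_\cD,
\end{equation}
with $L=(h,h_0)$ as in \eqref{L}, and we put
\[
\cK^2=[u]^2+\ell^2\|h\|_2^2+\ell\|h_0\|_\p^2 .
\]
The hat now denotes the Fourier transform in $(t,x')$, and $\|\cdot\|$ is the $L_2$ norm in $x^1\in(0,\infty)$. Let $\rho=\big|i\tau+|\xi|^2\big|^{1/2}$. The symbol of $T_Z$ is $e^{i\omega}$, where $\omega=s\tau+z\cdot\xi$, and
\begin{equation}\label{omega}
|1-e^{i\omega}|\le2\min\{1,|Z|\rho\}.
\end{equation}

\begin{lemma}\label{freq}
Let $u$ satisfy \eqref{flat}.
\begin{enumerate}[$(a)$]
\item With $G=(a-I)Du$, for almost every $(\tau,\xi)$ we have
\[
\rho\|\hat u\|\le\|D_1\hat u\|+3\|\hat G\|+2\rho^{-1}\|\hat h\| .
\]
\item If $v$ is real and $|\hat v|\le\min\{\ell\rho,(\ell\rho)^{1/2}\}|\hat u|$, with the same bound for $D_1\hat v$ in terms of $D_1\hat u$, then $|L(v)|\lesssim\cK^2$.
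\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\sqrt{i\tau+|\xi|^2}$, so that $|b|=\rho$ and $\operatorname{Re}b\ge\rho/\sqrt2$. In $\cQ$ we have $u_t-\Delta u=\dv G+h$. Hence $Y=D_1\hat u+b\hat u+\hat G_1$ satisfies
\[
D_1Y-bY=-b\hat G_1-i\xi\cdot\hat G'-\hat h,
\]
where $G'=(G_2,\ldots,G_d)$. As $Y\in L_2(0,\infty)$, integrating this equation from infinity gives
\[
\|Y\|\le(\operatorname{Re}b)^{-1}\|D_1Y-bY\|\le2\|\hat G\|+\sqrt2\rho^{-1}\|\hat h\| .
\]
This proves $(a)$. For $(b)$, note that $\|v\|_2\le\ell[u]$ and
\[
\|v\|_\p^2\le2\int\|\hat v\|\|D_1\hat v\|\le2\ell\int\rho\|\hat u\|\|D_1\hat u\|\le2\ell[u]^2 .\qedhere
\]
\end{proof}

\subsection{Dirichlet sets preserved by a shift}

\begin{proposition}\label{mono}
Let $u$ satisfy \eqref{flat}. If $\cD+Z\subset\cD$ and $|Z|\le\ell$, then
\[
\|D(T_Zu-u)\|_2^2\lesssim(|Z|/\ell)^\theta\cK^2 .
\]
\end{proposition}

\begin{proof}
We may assume $Z\ne0$. Write $T=T_Z$ and $\kappa=|Z|/\ell$. Define, by norm convergent binomial series,
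\[
M=(1+\kappa-T)^\theta,\qquad J=(1+\kappa-T^{-1})^{\theta/2}.
\]
Only nonnegative powers of $T$ occur in $M$, and $T\cE_\cD\subset\cE_\cD$. Therefore $Mu$ is an admissible test function. The symbol of $M$ is $m=(1+\kappa-e^{i\omega})^\theta$, and that of $J$ is $\overline m^{1/2}$. Since $\operatorname{Re}(1+\kappa-e^{i\omega})\ge\kappa$, \eqref{omega} gives
\begin{equation}\label{m}
|\arg m|\le\alpha,\quad|m|\le\kappa^\theta(1+2\ell\rho)^\theta,\quad|m-\kappa^\theta|\lesssim\kappa^\theta\min\{\ell\rho,(\ell\rho)^{1/2}\}.
\end{equation}
We also have $|1-e^{i\omega}|^2\le4|m|$. So it suffices to prove that $P:=\|JDu\|_2$ satisfies $P^2\lesssim\kappa^\theta\cK^2$.

\emph{Step 1: the right-hand side.} We have $L(u)=B_0(u,u)\lesssim\cK^2$. By \eqref{m} and Lemma \ref{freq} $(b)$,
\begin{equation}\label{rhs}
|L(Mu)|\le\kappa^\theta L(u)+|L(Mu-\kappa^\theta u)|\lesssim\kappa^\theta\cK^2 .
\end{equation}

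\emph{Step 2: the elliptic term.} The coefficient of $T^{-k}$ in $J$ is $O(k^{-1-\theta/2}e^{-k\kappa/2})$. By \eqref{aZ}, the commutator of $J$ with $a$ therefore satisfies
\begin{equation}\label{comm}
\|Ja-aJ\|_{L_2\to L_2}\lesssim|Z|\sum_{k\ge1}k^{-\theta/2}e^{-k\kappa/2}\lesssim|Z|\kappa^{\theta/2-1}\le\kappa^{\theta/2}.
\end{equation}
Let $R$ be the unitary multiplier with symbol $m/|m|$, so that $M=J^*RJ$. By \eqref{m}, $\|R-I\|\le\alpha$ and $\int F\cdot RF\ge\cos\alpha\,\|F\|_2^2$. Hence
\begin{equation}\label{ell}
\begin{aligned}
\int_\cQ aDu\cdot DMu&=\int_\cQ J(aDu)\cdot RJDu\\
&\ge\max\{\cos\alpha-\varepsilon,\ \Lambda-\alpha\Lambda^{-1}\}P^2-C\kappa^{\theta/2}\cK P .
\end{aligned}
\end{equation}

\emph{Step 3: the time derivative.} We have
\[
|\langle u_t,Mu\rangle|=\Big|\int\tau\operatorname{Im}m\,\|\hat u\|^2\Big|\le\sin\alpha\int|m|\rho^2\|\hat u\|^2 .
\]
By \eqref{m}, the region $\{\ell\rho\le1\}$ contributes at most $C\kappa^\theta\cK^2$. On the remaining region, $|m|\rho^{-2}\le3\kappa^\theta\ell^2$. Moreover, $\|JG\|_2\le\varepsilon P+C\kappa^{\theta/2}\cK$ by \eqref{comm}. Thus Lemma \ref{freq} $(a)$ gives
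\begin{equation}\label{time}
|\langle u_t,Mu\rangle|\le\sin\alpha\,\big((1+3\varepsilon)P+C\kappa^{\theta/2}\cK\big)^2+C\kappa^\theta\cK^2 .
\end{equation}

Inserting \eqref{rhs}, \eqref{ell}, and \eqref{time} into $B_0(u,Mu)=L(Mu)$, we obtain
\[
c_*P^2\le C\kappa^{\theta/2}\cK P+C\kappa^\theta\cK^2 .
\]
Since $P<\infty$, this yields $P^2\lesssim\kappa^\theta\cK^2$.
\end{proof}

\subsection{Finite unions}
Fix $\gamma\in(0,1)$. Given a unit vector $e\in\bR^{d-1}$ and a sign, consider the cone of shifts
\begin{equation}\label{C}
\cC=\big\{(\pm s,z):z\cdot e\ge(1-\gamma)|z|,\ 0\le s\le\gamma(z\cdot e)^{1/\beta}\big\},
\end{equation}
again with $s=0$ if $\beta=0$. It is closed under addition, because $1/\beta\ge1$. Its points with rational coordinates form a dense subset $\cC^{\mathbb Q}$. Put $|Z|_\beta=|z|+|s|^\beta$ if $\beta>0$, and $|Z|_0=|z|$. Adding a suitable multiple of $(0,e)$ to $Z$ or to $-Z$ shows the following:
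\begin{equation}\label{diff}
\text{if }|Z|_\beta\le1,\text{ then }Z=Z_1-Z_2\text{ with }Z_1,Z_2\in\cC\text{ and }|Z_1|+|Z_2|\lesssim|Z|_\beta .
\end{equation}

\begin{proposition}\label{union}
Let $\cD=\cD_1\cup\cdots\cup\cD_N$, where each $\cD_i$ is measurable and $\cD_i+\cC_i^{\mathbb Q}\subset\cD_i$ for a cone $\cC_i$ of the form \eqref{C}. If $u$ satisfies \eqref{flat}, then for every shift $Z$,
\begin{equation}\label{mod}
\|D(T_Zu-u)\|_2^2\lesssim(|Z|_\beta/\ell)^\theta\cK^2 .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is at most $4\cK^2$. So we may assume that $|Z|_\beta\le c\ell$ for a small constant $c$, and then $|Z|\le|Z|_\beta$.

\emph{Step 1: majorants.} Let $\lambda=\ell^{-2}$. By Proposition \ref{LM}, there are $U_i\in\cE_{\cD_i}$ with
\[
B_\lambda(U_i,\varphi)=\int_\cQ(|h|+\lambda|u|)\varphi+\int_{\p\cQ}|h_0|\varphi,\qquad\varphi\in\cE_{\cD_i}.
\]
The function $Y_i=U_i-|u|$ belongs to $\cE_{\cD_i}$ and satisfies
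\[
B_\lambda(Y_i,\varphi)=\int_\cQ|h|\varphi+\int_{\p\cQ}|h_0|\varphi-B_0(|u|,\varphi),\qquad\varphi\in\cE_{\cD_i}.
\]
Since $\|\varphi\|_2\le\ell\|\varphi\|_{\cE,\lambda}$ and $\|\varphi\|_\p^2\le2\ell\|\varphi\|_{\cE,\lambda}^2$, the right-hand side is bounded by $C\cK\|\varphi\|_{\cE,\lambda}$. Proposition \ref{LM} gives
\[
[Y_i]+\ell^{-1}\|Y_i\|_2\lesssim\cK .
\]
Thus $U_i$ satisfies \eqref{flat} with $\cD_i$ and $L_i=(|h|-\lambda Y_i,|h_0|)$ in place of $\cD$ and $L$, and the corresponding quantity $\cK$ is at most $C\cK$.

Proposition \ref{mono} applies to $U_i$ for shifts in $\cC_i^{\mathbb Q}$, and by continuity for shifts in $\cC_i$. By \eqref{diff}, the estimate \eqref{mod} holds with $U_i$ in place of $u$ on the left.

\emph{Step 2: domination.} Write $T=T_Z$. For $v\in\cE$ put
\[
\varphi_v=2v-Tv-T^{-1}v,\qquad X_v=\|D(Tv-v)\|_2 .
\]
The symbol $|1-e^{i\omega}|^2$ of the map $v\mapsto\varphi_v$ is real, so $\langle v_t,\varphi_v\rangle=0$. Therefore
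\[
B_0(v,\varphi_v)=\int_\cQ(T-1)(aDv)\cdot(T-1)Dv ,
\]
and by \eqref{aZ} and Young's inequality,
\begin{equation}\label{two}
\tfrac12\Lambda X_v^2-C|Z|^2[v]^2\le B_0(v,\varphi_v)\le2\Lambda^{-1}X_v^2+C|Z|^2[v]^2 .
\end{equation}
By \eqref{omega}, $|1-e^{i\omega}|^2\le4(|Z|/\ell)^{1/2}\min\{\ell\rho,(\ell\rho)^{1/2}\}$. Lemma \ref{freq} $(b)$ then gives
\begin{equation}\label{small}
|L(\varphi_u)|+\sum_i|L_i(\varphi_{U_i})|\lesssim(|Z|/\ell)^{1/2}\cK^2 .
\end{equation}

Now apply Lemma \ref{dom} with the data $(h+\lambda u,h_0)$ and $(|h|+\lambda|u|,|h_0|)$. The functionals there are $\mu=L-B_0(u,\cdot)$ and $\mu_i=L_i-B_0(U_i,\cdot)$. Since $\mu(u)=\mu_i(U_i)=0$ and $|u|\le U_i$, we get
\begin{align*}
B_0(u,\varphi_u)-L(\varphi_u)&=\mu(Tu+T^{-1}u)\le\sum_i\mu_i(TU_i+T^{-1}U_i)\\
&=\sum_i\big(B_0(U_i,\varphi_{U_i})-L_i(\varphi_{U_i})\big).
\end{align*}
With \eqref{two} and \eqref{small}, this yields
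\[
X_u^2\lesssim\sum_iX_{U_i}^2+(|Z|/\ell)^{1/2}\cK^2 .
\]
As $\theta<1/2$, the estimate \eqref{mod} follows from Step 1.
\end{proof}

\subsection{Decay in boundary layers}

\begin{proposition}\label{layer}
Under the hypotheses of Proposition \ref{union}, for $0<r\le1$ we have
\begin{equation}\label{lay1}
\int_{\cQ(r)}|D_{x'}u|^2\lesssim(r/\ell)^\theta\cK^2 .
\end{equation}
If $\beta>0$, we also have
\begin{equation}\label{lay2}
\int_{\cQ(r)}|Du|^2\lesssim(r^{2\beta}/\ell)^\theta\cK^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $r\le\ell$. When $|\xi|R\ge1$, the mean of $|1-e^{iz\cdot\xi}|^2$ over $|z|\le R$ is bounded below. Averaging \eqref{mod} therefore gives
\[
\int_{\{|\xi|>1/R\}}\|\widehat{Du}\|^2\lesssim(R/\ell)^\theta\cK^2,\qquad R>0 .
\]
From $\sup_{x^1}|\hat u|^2\le2\|\hat u\|\|D_1\hat u\|$ we obtain
\[
\int_0^r|\xi|^2|\hat u|^2\,dx^1\le\min\{1,r|\xi|\}\,\|\widehat{Du}\|^2 .
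\]
Now \eqref{lay1} follows from the identity
\begin{equation}\label{cake}
\min\{1,r|\xi|\}=\int_r^\infty\bI_{\{|\xi|>1/R\}}\,rR^{-2}\,dR .
\end{equation}

Let $\beta>0$ and $W=\|\widehat{Du}\|+\|\widehat{aDu}\|$. Average \eqref{mod} over $|s|\le R^2$, $|z|\le R$, and use \eqref{aZ}. This gives
\[
\int_{\{\rho>1/R\}}W^2\lesssim(R^{2\beta}/\ell)^\theta\cK^2
\]
for $R\le1$, and the bound is trivial for $R>1$. The flux $\sigma=a^{1j}D_ju$ satisfies
\[
D_1\sigma=u_t-\sum_{i\ge2}D_i(a^{ij}D_ju)-h .
\]
Hence $\|D_1\hat\sigma\|\lesssim\rho W+\|\hat h\|$ by Lemma \ref{freq} $(a)$, and so
\[
\int_0^r|\hat\sigma|^2\,dx^1\lesssim\min\{1,r\rho\}W^2+rW\|\hat h\| .
\]
Integrate in $(\tau,\xi)$ and use \eqref{cake} with $\rho$ in place of $|\xi|$. We obtain
\[
\int_{\cQ(r)}\sigma^2\lesssim\big((r^{2\beta}/\ell)^\theta+r/\ell\big)\cK^2 .
\]
Since $|Du|\lesssim|\sigma|+|D_{x'}u|$ and $r\le r^{2\beta}$, this and \eqref{lay1} prove \eqref{lay2}.
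\end{proof}

\section{Proof of Theorem \ref{MT}}\label{S5}

In this section Assumptions \ref{cone} $(\beta)$ and \ref{coef} $(a)$ are in force, and $\lambda\ge1$ is fixed. If Assumption \ref{coef} $(b)$ holds, then $\theta$ is any number in $(0,1/2)$. Otherwise we take $\beta=0$ and $\theta=\theta_0(\Lambda/2)$, and we put $p_0=2+\theta$.

\subsection{Localization}

\begin{proposition}\label{glob}
Let $0<\ell,r\le1$. Suppose that $u\in\cE_\cD$ satisfies $B_\lambda(u,\cdot)=L$ on $\cE_\cD$, where $L=(h,h_0)$. Set $\cK^2=\|u\|_\cE^2+\ell^2\|h\|_2^2+\ell\|h_0\|_\p^2$. Then
\[
\int_{\cQ(r)}|\Dt u|^2\lesssim(r/\ell)^\theta\cK^2,
\]
and if $\beta>0$,
\[
\int_{\cQ(r)}|Du|^2\lesssim(r^{2\beta}/\ell)^\theta\cK^2 .
\]
\end{proposition}

\begin{proof}
Fix $X_0\in\p\cQ$. Under Assumption \ref{coef} $(b)$, we first make a linear change of $x$ so that $a(X_0)=I$. After a rigid motion, $X_0$ lies over the origin and $\Omega=\{x^1>\psi(x')\}$ nearby, with $\psi\in C^{1,1}$ and $D\psi(0)=0$. We flatten the boundary by $y=(x^1-\psi(x'),x')$.

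The Jacobian is constant, so $B_\lambda$ keeps its form, with new coefficients $\tilde a$ that are Lipschitz in $y$. Take a small neighborhood $\mathcal U$ of $X_0$, of size independent of $X_0$. There $\tilde a$ has ellipticity constant $\Lambda/2$ in the case without Assumption \ref{coef} $(b)$, and it is as close to $I$ as we wish in the other case. After shrinking $\mathcal U$, we extend $\tilde a$ from $\mathcal U$ to the half space as $I+\eta(\tilde a-I)$, with a cutoff function $\eta$. Then \eqref{aZ} and \eqref{angle} hold.

The change of variables is $C^1$. So Assumption \ref{cone} $(\beta)$ holds for the flat boundary at the points of $\mathcal U$, with smaller $\gamma$ and $R_0$. Decreasing $\gamma$ once more, we may choose the cones from a fixed finite family $\cC_1,\ldots,\cC_N$ of the form \eqref{C}. We may also assume that the spatial diameter of $\mathcal U$ is less than $R_0$. Let
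\[
F_i=\big\{X\in\cD\cap\mathcal U:X+Z\in\cD\text{ for all }Z=(s,z)\in\cC_i^{\mathbb Q}\text{ with }|z|<R_0\big\},
\]
and $\cD_i=F_i+\cC_i^{\mathbb Q}$. These sets are measurable, being formed by countably many operations. They satisfy $\cD_i+\cC_i^{\mathbb Q}\subset\cD_i$, and $\tilde\cD=\bigcup_i\cD_i$ agrees with $\cD$ in $\mathcal U$.

Let $\zeta$ be a smooth cutoff function supported in $\mathcal U$. Then $\zeta u\in\cE_{\tilde\cD}$, and $\zeta\varphi\in\cE_\cD$ for every $\varphi\in\cE_{\tilde\cD}$. Hence $\zeta u$ satisfies \eqref{flat} for $\tilde\cD$. In the original variables, its data are
\[
\zeta(h-\lambda u)+\zeta_tu-aDu\cdot D\zeta-\dv(u\,aD\zeta)\quad\text{and}\quad\zeta h_0+u\,aD\zeta\cdot n .
\]
So Proposition \ref{layer} applies to $\zeta u$. The columns of $I-\nu\otimes\nu$ are Lipschitz vector fields tangent to $\p\Omega$, and therefore
\[
|\Dt(\zeta u)|\lesssim|D_{y'}(\zeta u)|+y^1|D_y(\zeta u)| .
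\]

Finally, sum over a uniform partition of unity $\{\zeta_k\}$ with bounded overlap on some $\cQ(r_0)$. The squares of the quantities $\cK$ for the functions $\zeta_ku$ add up to at most $C\cK^2$. For the half time derivative, this follows by interpolating between the same statement for $L_2$ and for $W^1_2$ in $t$. This proves the proposition for $r\le r_0$. For $r>r_0$ it is trivial.
\end{proof}

We shall work on the layers
\[
\Sigma_0=\cQ\setminus\cQ(1/2),\qquad\Sigma_j=\cQ(2^{-j})\setminus\cQ(2^{-j-1}),\quad j\ge1 .
\]
If $\cP v-\lambda v=f$ in $\cQ$, then
\begin{equation}\label{int}
\|Dv\|_{L_\infty(\Sigma_j)}\lesssim2^j\big(\|v\|_\infty+\|f\|_\infty\big).
\end{equation}
Indeed, $a$ is Lipschitz in $x$, so the equation can be written in nondivergence form. Then \eqref{int} follows by scaling from the interior $W^{1,2}_q$ estimate, $q>d+2$, for coefficients measurable in $t$ \cite{Kr}.

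\subsection{Decomposition}
For $\Phi\in\cE$, let $H\Phi$ be the unique $v\in\cE$ such that
\[
v-\Phi\in\cE_\cD,\qquad B_\lambda(v,\cdot)=0\ \text{ on }\cE_\cD .
\]
By Proposition \ref{LM} and Lemma \ref{max} $(a)$, $H$ is linear and bounded on $\cE$, and $\|H\Phi\|_\infty\le\|\Phi\|_\infty$.

Let $\sum_{k\ge0}\eta_k=1$ be a smooth parabolic dyadic partition of unity in the frequency space $\bR^{d+1}$. Thus $\eta_k$ is supported where $|\tau|^{1/2}+|\xi|\approx2^k$ for $k\ge1$, and in a bounded set for $k=0$. Let $A_k$ be the multiplier whose symbol is the parabolic dilate by $2^k$ of a fixed even $C_0^\infty$ function, chosen so that the symbol equals $1$ on the support of $\eta_k$.

\begin{lemma}\label{piece}
Let $2<p<2+\theta$. There is $c>0$ such that for $F\in(L_2\cap L_p)(\bR^{d+1})$ and $j,k\ge0$,
\[
\|HA_kF\|_p\lesssim2^{2k/p}\|F\|_{L_p},\qquad\|\Dt HA_kF\|_{L_p(\Sigma_j)}\lesssim2^{-c|j-k|}\,2^k\|F\|_{L_p}.
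\]
If $\beta=1/2$, then $\Dt$ may be replaced by $D$.
\end{lemma}

\begin{proof}
Put $\Phi=A_kF$ and $\ell=2^{-k}$. Each spatial derivative of $\Phi$ costs a factor $2^k$ in $L_2$, and a time derivative costs $4^k$. Hence $\|H\Phi\|_\cE\lesssim2^k\|F\|_{L_2}$.

The function $\Phi-H\Phi$ satisfies the hypotheses of Proposition \ref{glob} with $h=\lambda\Phi-\cP\Phi$ and $h_0=\cB\Phi$. Since $\|D\Phi\|_\p^2\lesssim2^{3k}\|F\|_{L_2}^2$ by the trace inequality, we have $\cK\lesssim2^k\|F\|_{L_2}$. Also, by \eqref{trace},
\[
\int_{\cQ(r)}|D\Phi|^2\lesssim2^{3k}r\,\|F\|_{L_2}^2 .
\]
Consequently,
\[
\|\Dt H\Phi\|_{L_2(\Sigma_j)}\lesssim2^k\min\{1,2^{(k-j)\theta/2}\}\|F\|_{L_2}.
\]
The same bound holds for $DH\Phi$ when $\beta=1/2$. On the other hand, for bounded $F$, the maximum principle and \eqref{int} give
\[
\|H\Phi\|_\infty\lesssim\|F\|_{L_\infty},\qquad\|DH\Phi\|_{L_\infty(\Sigma_j)}\lesssim2^j\|F\|_{L_\infty}.
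\]
The Riesz--Thorin theorem now yields the first assertion, and also
\[
\|\Dt H\Phi\|_{L_p(\Sigma_j)}\lesssim2^k\,2^{(j-k)(p-2)/p}\min\{1,2^{(k-j)\theta/p}\}\|F\|_{L_p}.
\]
Since $0<p-2<\theta$, the factor depending on $j-k$ decays geometrically in both directions.
\end{proof}

\subsection{Proof of Theorem \ref{MT}}
The case $p=2$ is contained in Theorem \ref{L2}.

\emph{Assertions $(a)$ and $(c)$ for $p>2$.} We can arrange that $p<2+\theta$. Put $N_p=\|g\|_p+\|f\|_p$, and let $w$ be the solution of \eqref{main} with $\cD=\emptyset$. Then
\[
u=w-Hw .
\]
We use the $L_p$ theory of the pure conormal problem \cite[Theorem 2.2]{DZ}. For coefficients measurable in $t$ and VMO in $x$, and for $\lambda$ large, it gives unique solvability and the estimate
\[
\|w\|_p+\|Dw\|_p\lesssim N_p .
\]
As usual, the $L_2$ and $L_p$ solutions agree for data in $L_2\cap L_p$. This is the only place where $\lambda_0$ enters.

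We have $w_t=\dv(aDw-g)-\lambda w-f$, tested against functions that need not vanish on $\p\cQ$. Use a partition of unity, flatten the boundary, and reflect evenly. This extends $w$ to a function $\tilde w$ on $\bR^{d+1}$ such that
\[
\tilde w_t=\dv\tilde G+\tilde F .
\]
The functions $\tilde w$, $D\tilde w$, $\tilde G$, and $\tilde F$ belong to $L_2\cap L_p$, and their $L_p$ norms are at most $CN_p$.

Let $w_k$ be the piece of $\tilde w$ with multiplier $\eta_k$. For $k\ge1$, divide the transformed equation
\[
\tilde w_t-\Delta\tilde w=\dv(\tilde G-D\tilde w)+\tilde F
\]
by $i\tau+|\xi|^2$. This gives
\[
2^kw_k=\Psi_k*(\tilde G-D\tilde w)+2^{-k}\Psi_k'*\tilde F,
\]
where $\Psi_k$ and $\Psi_k'$ are $L_1$-normalized parabolic dilates of fixed Schwartz functions with spectrum in an annulus. The map $F\mapsto(\Psi_k*F)_k$ is bounded from $L_q$ to $\ell_q(L_q)$ for $q=2$ and $q=\infty$, hence for $q=p$. Therefore
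\begin{equation}\label{besov}
\sum_{k\ge0}2^{kp}\|w_k\|_{L_p}^p\lesssim N_p^p .
\end{equation}

The series $w=\sum_kA_kw_k$ converges in $\cE$, and so does $Hw=\sum_kHA_kw_k$. By Lemma \ref{piece}, Young's inequality for sequences, and \eqref{besov},
\[
\|\Dt Hw\|_p^p\lesssim\sum_{j\ge0}\Big(\sum_{k\ge0}2^{-c|j-k|}2^k\|w_k\|_{L_p}\Big)^p\lesssim N_p^p .
\]
Likewise $\|Hw\|_p\lesssim\sum_k2^{2k/p}\|w_k\|_{L_p}\lesssim N_p$, because $2/p<1$. This proves $(a)$. When $\beta=1/2$, the same argument with $D$ in place of $\Dt$ proves $(c)$ for $p>2$.

\emph{Assertion $(c)$ for $p<2$.} The hypotheses are invariant under $t\mapsto-t$. So the solution $u^*$ of the adjoint problem with data $(g^*,f^*)$ satisfies the estimate in $L_{p'}$, where $2<p'<5/2$. The identity
\[
\int_\cQ(g^*\cdot Du-f^*u)=B_\lambda(u,u^*)=\int_\cQ(g\cdot Du^*-fu^*)
\]
then gives the estimate in $L_p$.

\emph{Assertion $(b)$.} Choose $\theta<1/2$ so that $p<2+2\beta\theta$. Theorem \ref{L2} and Proposition \ref{glob} with $\ell=1$ give
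\[
\|u\|_2\lesssim\|f\|_2,\qquad\|Du\|_{L_2(\Sigma_j)}\lesssim2^{-j\beta\theta}\|f\|_2 .
\]
Lemma \ref{max} $(a)$ and \eqref{int} give
\[
\|u\|_\infty\le\|f\|_\infty,\qquad\|Du\|_{L_\infty(\Sigma_j)}\lesssim2^j\|f\|_\infty .
\]
By interpolation, $\|u\|_p\lesssim\|f\|_p$ and $\|Du\|_{L_p(\Sigma_j)}\lesssim2^{j(p-2-2\beta\theta)/p}\|f\|_p$. The last bound is summable in $j$. \qed

\section{Proof of Theorem \ref{MT2}}\label{S6}

We write $(x,y)$ for $(x^1,x^2)$ and extend solutions evenly in $x$. The examples are built from short excursions of the separation. The excursions are rare enough to absorb little heat, but each of them creates a large gradient.

\subsection{Profiles}
Let $S=(-\pi/2,\pi/2)^2$, $\Psi=e^{-2t}\cos x\cos y$, and $c_0=1/120$. Then $\Psi$ is caloric, and $\Psi\ge4c_0$ on $[0,1]\times[-1,1]^2$.

A \emph{profile} is a Lipschitz function $\phi:[0,1]\to[-2,12]$ with $\phi(0)=\phi(1)=12$. Put $\cD_\phi=\{x=0,\ y\ge\phi(t)\}$. A continuous function $u\ge0$ on $[0,1]\times\overline S$ is \emph{admissible} for $\phi$ if
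\begin{itemize}
\item $u\ge\Psi$ at $t=0$,
\item $u=0$ on $\cD_\phi$, and
\item $u$ is caloric in $((0,1)\times S)\setminus\cD_\phi$.
\end{itemize}
Let $A(\phi)$ be the infimum of $\int_{(0,1)\times S}|D_xu|^p$ over the admissible functions. Below, $c$ denotes positive constants depending only on $p$.

Let $0<T\le T_0$, where $T_0$ is a small absolute constant. Put
\[
N=\big\lfloor c_0/(4\sqrt T)\big\rfloor,\qquad t_j=j/N,\qquad I_j=[t_j,t_j+2T],\qquad1\le j<N .
\]
Define the supercaloric functions
\[
b_j(t,x)=\Big(\frac{3T}{t-t_j+T}\Big)^{1/2}\exp\Big(-\frac{x^2}{4(t-t_j+T)}\Big)\bI_{\{t>t_j-T\}} .
\]
They satisfy $b_j\ge1$ on $I_j\times\{x=0\}$.

\begin{lemma}\label{bar}
Let $\phi$ be a profile equal to $12$ outside $\bigcup_jI_j$, and let $u$ be admissible for $\phi$. Let $t_*\in I_j$. If $B\ge0$ is supercaloric and $B\ge1$ on $\cD_\phi\cap\{t_j\le t\le t_*\}$, then
\[
u\ge3c_0-B\quad\text{on }\{t_*\}\times[-1,1]^2 .
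\]
\end{lemma}

\begin{proof}
By the maximum principle, $u\ge\Psi-\sum_{i<j}b_i-B$ for $t\le t_*$. At time $t_*$,
\[
\sum_{i<j}b_i\le\sum_{k=1}^N(3TN/k)^{1/2}\le4N\sqrt T\le c_0 .\qedhere
\]
\end{proof}

We use two profiles, both equal to $12$ outside $\bigcup_jI_j$.
\begin{itemize}
\item On each $I_j$, the profile $\chi_T$ descends linearly to $-2$ in time $T/2$, stays there for time $T$, and returns linearly.
\item On each $I_j$, the profile $\sigma_T$ descends linearly to $-2$ in time $T$ and returns linearly. Its speed is $1/\ell$, where $\ell=T/14$.
\end{itemize}

\begin{lemma}\label{basic}
We have $A(\chi_T)\ge cT^{1-p/2}$. If $u$ is admissible for $\sigma_T$ and $u\le M$, then
\[
\int_{(0,1)\times S}|D_yu|^p\ge c(p,M)\,T^{5/2-p}.
\]
\end{lemma}

\begin{proof}
For $\chi_T$, apply Lemma \ref{bar} with $B=b_j$. For $t\in I_j$ we have $b_j(t,10\sqrt T)\le\sqrt3e^{-100/12}\le c_0$. So $u(t,10\sqrt T,y)\ge2c_0$ for $|y|\le1$. During the middle half of $I_j$, also $u(t,0,y)=0$. H\"older's inequality in $x$ gives
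\[
A(\chi_T)\ge c(N-1)\,T\cdot T^{(1-p)/2}\ge cT^{1-p/2}.
\]

For $\sigma_T$, let $t_*$ be a time in a descent with $|\sigma_T(t_*)|\le1/2$. Put
\begin{equation}\label{resc}
y_*=\sigma_T(t_*)-12\ell,\qquad t'=(t-t_*)/\ell^2,\qquad y'=(y-y_*)/\ell .
\end{equation}
In these variables the descending separation is $y'=12-t'$. The caloric function
\begin{equation}\label{expo}
B=\exp\big((y'-12)/2+t'/4\big)
\end{equation}
is at least $1$ where $t'\le0$ and $y'\ge12-t'$. It is at most $e^{-5}<c_0$ where $t'=0$ and $y'\le2$. By Lemma \ref{bar}, $u\ge2c_0$ at $t'=0$, $y'=2$, $|x|\le1$.

On the other hand, $u$ vanishes for $x=0$, $13<y'<15$, $-1<t'\le0$. By the boundary Lipschitz estimate, $u\le CM|x|/\ell$ at $t'=0$, $y'=14$, $|x|\le\ell/2$. Thus for $|x|\le c(M)\ell$,
\[
\int|D_yu(t_*,x,y)|^p\,dy\ge c\,\ell^{1-p}.
\]
The times $t_*$ under consideration have total measure $(N-1)\ell\ge cT^{1/2}$. Integrating in $x$ and $t_*$ gives the second assertion.
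\end{proof}

\subsection{Iteration}

\begin{lemma}\label{iter}
Let $\beta\in[0,1/2]$ and $p>2+\beta$. There are profiles with uniformly bounded $C^\beta$ norms for which $A(\phi)$ is arbitrarily large.
\end{lemma}

\begin{proof}
For $\beta=0$, take $\chi_T$ with $T\to0$. Let $\beta>0$, and fix $T\le T_0$, to be chosen later.

Given a profile $\chi$, we define a new profile $\cR\chi$ by inserting small copies of $\chi$ into the descents of $\sigma_T$. In each descent, consider the times $t_*\in t_j+28\ell^2\mathbb N$ for which the number $y_*$ of \eqref{resc} lies in $[-1/2,1/2]$. In total there are at least $cN/\ell\ge c\ell^{-3/2}$ such times. On each interval $[t_*,t_*+\ell^2]$ put
\[
\cR\chi=\min\{\sigma_T,\ y_*+\ell\chi(t')\},
\]
and elsewhere put $\cR\chi=\sigma_T$. In the variables \eqref{resc}, $\sigma_T$ lies between $11$ and $12$ on such an interval. So $\cR\chi$ is a profile, and in the square $(0,y_*)+\ell S$ its Dirichlet set is exactly the rescaled copy of $\cD_\chi$.

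Let $u$ be admissible for $\cR\chi$, and fix one of the times $t_*$. The $k$-th earlier copy in the same descent lies in the region $t'\ge-28k$, $y'\ge28k-2$. There the function \eqref{expo} satisfies $B\ge e^{7k-7}\ge1$. So Lemma \ref{bar} applies with this $B$, and it gives $u\ge2c_0$ on $(0,y_*)+\ell\overline S$ at time $t_*$. After rescaling, $u/(2c_0)$ is therefore admissible for $\chi$. Adding up the copies, we obtain
\begin{equation}\label{rec}
A(\cR\chi)\ge c\,\ell^{-3/2}\ell^{4-p}A(\chi)=c\,\ell^{5/2-p}A(\chi).
\end{equation}

For $n\ge1$, let $T'=T_0\,\ell^{n(1-2\beta)/\beta}$ and $\phi=\cR^n\chi_{T'}$. By \eqref{rec} and Lemma \ref{basic},
\[
A(\phi)\ge c\big(c\,\ell^{(2+\beta-p)/(2\beta)}\big)^n .
\]
Since $p>2+\beta$, we can fix $T$ so small that the right-hand side tends to infinity with $n$.

It remains to bound the H\"older norm. Directly from the definition,
\[
\|\cR\chi-\cR\tilde\chi\|_{L_\infty}\le\ell\|\chi-\tilde\chi\|_{L_\infty},\qquad\Lip(\cR\chi)\le\ell^{-1}\max\{1,\Lip\chi\}.
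\]
Compare $\phi$ with $\cR^k$ applied to the constant profile $12$. For $h=|t-s|$ and $0\le k\le n$, this gives
\[
|\phi(t)-\phi(s)|\le28\ell^k+\ell^{-k}h .
\]
If $h\ge\ell^{2n}$, take the least $k$ with $\ell^{2k}\le h$. The right-hand side is then at most $(28+\ell^{-1})h^{1/2}$. If $h<\ell^{2n}$, take $k=n$ and use also $\Lip\phi\le28\ell^{-n}/T'$. Then
\[
|\phi(t)-\phi(s)|\le29\ell^n\min\{1,h/(\ell^{2n}T')\}\le29\,T_0^{-\beta}h^\beta .
\]
Both bounds are independent of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}
Let $r_n=4^{-n}$ and $s_n=-2r_n^2$ for $n\ge1$. Given profiles $\phi_n$, set
\[
\phi(t)=r_n\big(\phi_n((t-s_n)/r_n^2)-12\big)\quad\text{on }[s_n,s_n+r_n^2],
\]
and $\phi=0$ elsewhere. Then $\phi$ is bounded and continuous, and
\begin{equation}\label{glue}
[\phi]_{C^\beta}\le2\sup_nr_n^{1-2\beta}[\phi_n]_{C^\beta}.
\end{equation}
For $t<0$ the function $\phi$ is locally Lipschitz. The substitution $y\mapsto y-\phi(t)$ makes the separation stationary at the cost of a locally bounded drift. So, by the De Giorgi--Nash--Moser estimate, solutions with smooth $f$ and $g=0$ are continuous up to the boundary for $t<0$.

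\emph{Assertions $(a)$ and $(b)$.} Take $g=0$ and a nonzero $f\in C_0^\infty(\cQ)$ with $f\le0$, supported in $\{t<-1\}$. By Lemma \ref{max} $(a)$, $0\le u\le\|f\|_\infty$. By the strong maximum principle, $u$ has a positive minimum $c_n$ on the square $(0,-12r_n)+r_n\overline S$ at time $s_n$. By Lemma \ref{max} $(b)$, $c_n$ depends only on $\phi_1,\ldots,\phi_{n-1}$. The function
\begin{equation}\label{adm}
c_n^{-1}e^{\lambda r_n^2t}\,u\big(s_n+r_n^2t,\ r_nx,\ r_n(y-12)\big)
\end{equation}
is admissible for $\phi_n$ and is bounded by $c_n^{-1}e^\lambda\|f\|_\infty$.

We can therefore choose the profiles one after another. For $(a)$, Lemma \ref{basic} lets us take $\phi_n=\sigma_{T_n}$ with $T_n$ so small that the interval $[s_n,s_n+r_n^2]$ contributes at least $1$ to $\int_\cQ|D_yu|^p$. For $(b)$, Lemma \ref{iter} lets us do the same for $\int_\cQ|D_xu|^p$, and $\phi\in C^\beta$ by \eqref{glue}. In both cases the integral diverges.

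\emph{Assertion $(c)$.} Take $\phi_n=\chi_{T_n}$, where $T_n\to0$ so slowly that $r_n^{1-2\beta}T_n^{-\beta}$ stays bounded. Since $[\chi_T]_{C^\beta}\lesssim T^{-\beta}$, we have $\phi\in C^\beta$ by \eqref{glue}. Fix a nonzero $F\ge0$ in $C_0^\infty((-1,0)\times\bR^2_+)$. Let $u_n$ be the solution with $g=0$ and
\[
f_n=-r_n^{-2}F\big((t-s_n)/r_n^2,\ x/r_n,\ y/r_n\big).
\]
We have $\phi=0$ on $[s_n-r_n^2,s_n]$. By Lemma \ref{max} and scaling, the minima $c_n$ for $u_n$ are bounded below independently of $n$. So \eqref{adm} and Lemma \ref{basic} give
\[
\|Du_n\|_p\gtrsim r_n^{4/p-1}T_n^{1/p-1/2}.
\]

During the time interval $[s_n-r_n^2,s_n]$, every $\varphi\in\cE_\cD$ vanishes on $\{x=0,\ y>0\}$. The Poincar\'e inequality on time slices gives
\[
\Big|\int_\cQ f_n\varphi\Big|\lesssim r_n\|f_n\|_p\|D\varphi\|_{L_{p'}(G_n)},
\]
where $G_n$ is a bounded box containing the support of $f_n$. By the Hahn--Banach theorem, there is $g_n$, supported in $G_n$, such that $-\int f_n\varphi=\int g_n\cdot D\varphi$ on $\cE_\cD$ and $\|g_n\|_p\lesssim r_n^{4/p-1}$. Thus $u_n$ is also the solution with data $g=g_n$ and $f=0$. Since $p>2$, the ratio $\|Du_n\|_p/\|g_n\|_p$ tends to infinity. \qed

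\begin{thebibliography}{99}

\bibitem{AN} D.~N. Arnold and P.~J. Noon. Coercivity of the single layer heat potential. {\em J. Comput. Math.}, 7:100--104, 1989.

\bibitem{Ba} C.~Baiocchi. Problemi misti per l'equazione del calore. {\em Rend. Sem. Mat. Fis. Milano}, 41, 1971.

\bibitem{BC} R.~M. Brown and L.~D. Croyle. Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains. {\em Complex Var. Elliptic Equ.}, 66, 2021.

\bibitem{CDL1} J.~Choi, H.~Dong, and Z.~Li. Optimal regularity for a Dirichlet-conormal problem in Reifenberg flat domain. {\em Appl. Math. Optim.}, 83:1547--1583, 2021.

\bibitem{CDL2} J.~Choi, H.~Dong, and Z.~Li. Optimal regularity of mixed Dirichlet-conormal boundary value problems for parabolic operators. {\em SIAM J. Math. Anal.}, 54, 2022. arXiv:2101.01654.

\bibitem{CDL3} J.~Choi, H.~Dong, and Z.~Li. Mixed boundary value problems for parabolic equations in Sobolev spaces with mixed-norms. arXiv:2203.03321.

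\bibitem{Co} M.~Costabel. Boundary integral operators for the heat equation. {\em Integral Equations Operator Theory}, 13:498--552, 1990.

\bibitem{DL1} H.~Dong and Z.~Li. The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions. {\em Comm. Partial Differential Equations}, 46:470--497, 2021.

\bibitem{DL2} H.~Dong and Z.~Li. The Dirichlet-conormal problem for the heat equation with inhomogeneous boundary conditions. {\em Adv. Math.}, 411, 2022. arXiv:2111.12076.

\bibitem{DU} H.~Dong and M.~Ulmer. Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients. arXiv:2603.10973.

\bibitem{DZ} H.~Dong and H.~Zhang. Conormal problem of higher-order parabolic systems. arXiv:1401.7938; published in {\em Trans. Amer. Math. Soc.}, 368, 2016.

\bibitem{Es} G.~I. Eskin. {\em Boundary value problems for elliptic pseudodifferential equations}. Amer. Math. Soc., Providence, RI, 1981.

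\bibitem{JK} D.~Jerison and C.~E. Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains. {\em J. Funct. Anal.}, 130:161--219, 1995.

\bibitem{Ka} S.~Kaplan. Abstract boundary value problems for linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 20:395--419, 1966.

\bibitem{KL} R.~Khandelwal and Z.~Li. On the $W^{2,p}$ solvability for mixed boundary value problems. arXiv:2609.30090.

\bibitem{KC} T.~Kim and D.~Cao. Existence of solution to parabolic equations with mixed boundary condition on non-cylindrical domains. {\em J. Differential Equations}, 265:2648--2670, 2018.

\bibitem{Kr} N.~V. Krylov. Parabolic and elliptic equations with VMO coefficients. {\em Comm. Partial Differential Equations}, 32:453--475, 2007.

\bibitem{LMR} S.~D. Lawley, J.~C. Mattingly, and M.~C. Reed. Stochastic switching in infinite dimensions with applications to random parabolic PDE. {\em SIAM J. Math. Anal.}, 47, 2015. arXiv:1407.2264.

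\bibitem{S1} G.~Savar\'e. Regularity and perturbation results for mixed second order elliptic problems. {\em Comm. Partial Differential Equations}, 22:869--899, 1997.

\bibitem{S2} G.~Savar\'e. Parabolic problems with mixed variable lateral conditions: an abstract approach. {\em J. Math. Pures Appl. (9)}, 76:321--351, 1997.

\bibitem{S3} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. {\em J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{Sh} E.~Shamir. Regularization of mixed second-order elliptic problems. {\em Israel J. Math.}, 6:150--168, 1968.

\bibitem{TDQ} A.~Tagliabue, L.~Ded\`e, and A.~Quarteroni. Nitsche's method for parabolic partial differential equations with mixed time varying boundary conditions. {\em ESAIM Math. Model. Numer. Anal.}, 50:541--563, 2016.

\end{thebibliography}
\end{document}
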